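\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ex}{\mathrm{ex}}

\title{Many large unavoidable subtournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $D_k$ be obtained from a directed triangle by replacing each vertex with a transitive tournament of order $k$. Long proved that a tournament which is $\epsilon$-far from being transitive contains $D_k$ once its order $n$ is at least $\epsilon^{-O(k)}$, and Gir\~ao and Narayanan showed that $n\geq C(k)\epsilon^{-\lceil k/2\rceil}$ suffices for $k\geq 3$. We prove that $n\geq ((1+o(1))/2\epsilon)^{\lceil k/2\rceil}$ suffices, and that from this point on there are at least $((2-o(1))\epsilon)^{k^2}n^{3k}$ copies of $D_k$. Here $o(1)\to 0$ as $k\to\infty$ and $\epsilon\to 0$, at arbitrary relative rates. The number of copies is best possible, including the constant $2$. The base $1/2\epsilon$ in the bound on $n$ cannot be lowered without an exponential improvement to the K\H{o}v\'ari--S\'os--Tur\'an theorem.
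\end{abstract}

\section{Introduction}

Many results in Ramsey theory say that a large structure contains a large homogeneous piece. For tournaments the basic example, due to Stearns and to Erd\H{o}s and Moser \cite{EM}, is that any $2^{k-1}$ vertices include a transitive subtournament of order $k$. Nothing else can be guaranteed, as the whole tournament might be transitive. Motivated by a question of Bollob\'as on $2$-coloured complete graphs (see \cite{CM}), Fox and Sudakov \cite{FS} asked what can be found once this example is firmly excluded.

An $n$-vertex tournament is \emph{$\epsilon$-far from being transitive} if every ordering of its vertices leaves at least $\epsilon n^2$ edges pointing backwards. Write $D_k$ for the tournament made of three transitive sets $V_1,V_2,V_3$ of size $k$ with $V_1\to V_2\to V_3\to V_1$. Fox and Sudakov showed that there is a least $n_0(k,\epsilon)$ such that every tournament of order $n\geq n_0(k,\epsilon)$ which is $\epsilon$-far from being transitive contains $D_k$. Their bound was $\epsilon^{-O(k/\epsilon^2)}$, and Long \cite{Long} established the stronger bound which they had conjectured.

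\begin{thm}[Long]\label{thm:long}
There is an absolute constant $C$ with $n_0(k,\epsilon)\leq \epsilon^{-Ck}$ for all $k\geq 1$ and $0<\epsilon\leq 1/4$.
\end{thm}

Gir\~ao and Narayanan \cite{GN} later studied the case where $k\geq 3$ is fixed. They proved that $n_0(k,\epsilon)\leq C(k)\epsilon^{-\lceil k/2\rceil}$, with an unspecified constant $C(k)$, and that the exponent is correct if the K\H{o}v\'ari--S\'os--Tur\'an bound for $K_{\lceil k/2\rceil,k}$ has the right order.

Our main result replaces $C(k)$ by $(1/2+o(1))^{\lceil k/2\rceil}$, with no assumption on the relative sizes of $k$ and $1/\epsilon$. It also shows that at this point there are already essentially as many copies of $D_k$ as in a random perturbation of a transitive tournament. A \emph{copy} of $D_k$ is a set of $3k$ vertices which induces it.

\begin{thm}\label{thm:main}
For every $0<\xi<1$ there are $k_0$ and $\epsilon_0>0$ such that the following holds for all $k\geq k_0$ and $0<\epsilon\leq\epsilon_0$. If a tournament on
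\[
n\geq \Big(\frac{1+\xi}{2\epsilon}\Big)^{\lceil k/2\rceil}
\]
vertices is $\epsilon$-far from being transitive, then it contains at least $\big((2-\xi)\epsilon\big)^{k^2}n^{3k}$ copies of $D_k$.
\end{thm}

With weaker constants, the restrictions to large $k$ and small $\epsilon$ can be dropped.

\begin{thm}\label{thm:all}
There is an absolute constant $C$ such that for all $k\geq 4$ and $\epsilon>0$, every tournament on $n\geq (C/\epsilon)^{\lceil k/2\rceil}$ vertices which is $\epsilon$-far from being transitive contains at least $(\epsilon/C)^{k^2}n^{3k}$ copies of $D_k$.
\end{thm}

The next proposition shows how sharp Theorem \ref{thm:main} is. Part 1 uses the random construction mentioned in \cite{Long}. Part 2 is a variant of a construction in \cite{GN}, arranged so that no constant factor is lost.

\begin{prop}\label{prop:sharp}
Let $0<\xi<1$ and let $\epsilon>0$ be sufficiently small in terms of $\xi$. For $k\geq 3$, $r=\lceil k/2\rceil$ and $n\geq \epsilon^{-3r/4}$ the following hold:
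\begin{enumerate}
\item Some $n$-vertex tournament is $\epsilon$-far from being transitive and has at most $((2+\xi)\epsilon)^{k^2}n^{3k}$ copies of $D_k$.
\item If $\ex(n,K_{r,r})\geq (1+\xi)\epsilon n^2$ then $n_0(k,\epsilon)>n$.
\end{enumerate}
\end{prop}

Thus the counts in Theorems \ref{thm:main} and \ref{thm:all} are optimal, up to $\xi$ and $C$ respectively. For the threshold, recall that by the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} a graph of edge density $p$ on $((1+o(1))/p)^r$ vertices contains $K_{r,r}$. By part 2, replacing $1+\xi$ in Theorem \ref{thm:main} with a constant less than $1$ would improve this by a factor exponential in $r$, for small $p$. The refinements known to us, such as that of Mubayi \cite{Mub}, save only subexponential factors.

We stress that the threshold is optimal only in this conditional sense. The random construction gives a lower bound on $n_0(k,\epsilon)$ of only about $(2\epsilon)^{-k/3}$, and a matching lower bound would follow from constructions for the Zarankiewicz problem which are not known. Also, the count in Theorem \ref{thm:all} is false for $k\leq 2$: a transitive chain of $\Theta(1/\epsilon)$ copies of $D_{\Theta(\epsilon n)}$, as in \cite{FS}, has only $O(\epsilon^{3k-1}n^{3k})$ copies of $D_k$. We have not settled the count for $k=3$.

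Let us outline the proof. The exponent $\lceil k/2\rceil$ comes, as in \cite{GN}, from splitting $V_1$ into two parts $V_1'$ and $V_1''$. In the order $V_1',V_2,V_3,V_1''$ the backwards edges of $D_k$ form two crossing complete bipartite graphs. We count these by dependent random choice \cite{DRC}, after showing that the backwards edges may be assumed to be sparse on all large sets. Dependent random choice under such an assumption has been used for induced Tur\'an problems by Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} and by Fox, Nenadov and Pham \cite{FNP}.

The main difficulty is that at our threshold the common neighbourhood of $V_1'$ has only $e^{O(\xi k)}$ vertices. This is too few for either sparsity or the Erd\H{o}s--Moser theorem to supply a transitive set $V_3$. We show that if such sets are missing, then the backwards edges contain very many complete bipartite graphs \emph{facing the other way}, whose small side has more than $k/2$ vertices. We can then split $V_1$ unevenly, which leaves ample room to find the second bipartite graph.

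\medskip

\textit{Notation:} Throughout, $T$ is an $n$-vertex tournament with a fixed \emph{optimal} ordering, that is, one with the fewest backwards edges. We identify the vertices with their positions. The undirected graph formed by the backwards edges is denoted by $G$. The words `adjacent', `neighbour', `clique' and `independent' refer to $G$ unless we say otherwise. Both cliques and independent sets are transitive in $T$. For a graph $H$ we write $N_H(S)$ for the common neighbourhood of $S$ in $H$. We always put $r=\lceil k/2\rceil$, and logarithms are to base $2$.

\section{Finding copies of $D_k$ from dense sets of backwards edges}

We need two facts besides Theorem \ref{thm:long}. First, an $n$-vertex tournament which is $\epsilon$-far from being transitive has at least $c\epsilon^2n^3$ directed triangles, for an absolute constant $c>0$ \cite[Theorem 1.3]{FS}. Second, in an optimal ordering the first vertex of any interval sends edges to at least half of the rest of the interval, the last vertex receives edges from at least half of the rest, and the ordering induced on the interval is optimal \cite[Proposition 4]{Long}.

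We begin by turning Theorem \ref{thm:long} into a crude counting statement.

\begin{lem}\label{lem:tri}
There is an absolute constant $C_1$ with the following property. Let $0<\gamma\leq 1/2$ and let $Z_1,Z_2,Z_3\subset V(T)$, not necessarily disjoint, each have size at least $z\geq\gamma^{-C_1k}$. If at least a $\gamma$ proportion of the triples in $Z_1\times Z_2\times Z_3$ form directed triangles, then $T$ has at least $(\gamma^{C_1k}z)^{3k}$ copies of $D_k$.
\end{lem}

\begin{proof}
Let $s=\lceil(\gamma/324)^{-Ck}\rceil$, with $C$ from Theorem \ref{thm:long}. For large $C_1$ we have $s\leq z$. Choose independent random $s$-subsets of $Z_1,Z_2,Z_3$ and let $W$ be their union. With probability at least $\gamma/2$, at least $\gamma s^3/2$ of the sampled triples form directed triangles, so that $T[W]$ has at least $\gamma s^3/12$ directed triangles. In any ordering of $W$ each of these contains a backwards edge, and an edge lies in at most $|W|\leq 3s$ of them. Hence $T[W]$ is $(\gamma/324)$-far from being transitive and contains $D_k$. A given set of $3k$ vertices lies in $W$ with probability at most $(3s/z)^{3k}$. So there are at least $(\gamma/2)(z/3s)^{3k}$ copies, which is enough for large $C_1$.
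\end{proof}

Say that $G$ is \emph{$(\delta,m)$-sparse} if for any two $m$-sets $X,Y\subset V(T)$, not necessarily disjoint, at most $\delta m^2$ pairs in $X\times Y$ are adjacent.

\begin{lem}\label{lem:sparse}
There is an absolute constant $C_2\geq 1$ with the following property. Let $0<\delta\leq 1/2$ and $1\leq m\leq n$, and suppose that
\[
z:=\frac{\delta^{C_2k}m}{\log(2n/m)}\geq 1.
\]
If $G$ is not $(\delta,m)$-sparse then $T$ has at least $z^{3k}$ copies of $D_k$.
\end{lem}

\begin{proof}
Some set of at most $2m$ vertices spans at least $\delta m^2/2$ edges of $G$. Cut it into consecutive groups of size $w=\lfloor\delta m/16\rfloor$, the last possibly smaller. As $z\geq1$ and $C_2$ is large, $w\geq 100$. At most $4wm\leq\delta m^2/4$ edges lie within a group or between consecutive groups, and there are at most $3m/w$ groups. So there are non-consecutive groups $A_0$ and $B_0$, with $A_0$ first, joined by at least $\delta w^2/20$ edges.

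Let $o$ be the midpoint of $\max A_0$ and $\min B_0$. All vertices of $A_0\cup B_0$ are at distance between $w/2$ and $n$ from $o$. Split each of $A_0,B_0$ into at most $s=O(\log(2n/w))$ classes, so that within a class the distances to $o$ differ by a factor of at most $1.005$. Classes of size less than $\delta w/80s$ meet at most $\delta w^2/40$ of our edges. Hence there are classes $A\subset A_0$ and $B\subset B_0$, each of size at least $\delta w/80s$, joined by at least $\delta|A||B|/40$ edges.

Let $I$ be the interval strictly between $\max A$ and $\min B$, and let $\mu=|I|\geq w$. At most $\mu/100$ vertices separate any vertex of $A\cup B$ from $I$. By optimality, each $u\in A$ has at least $|I'|/2-\mu/200$ out-neighbours in every initial segment $I'$ of $I$, and each $v\in B$ has at least $\mu/2-\mu/200$ in-neighbours in $I$. Call $u\in A$ \emph{heavy} if it has more than $\mu/4$ in-neighbours in $I$. There are three cases.
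\begin{itemize}
\item Suppose at least half of the edges of $G$ between $A$ and $B$ avoid the heavy vertices. Each such edge forms a directed triangle with at least $\mu/2-\mu/200-\mu/4\geq\mu/5$ vertices of $I$.
\item Suppose $I$ spans at least $\mu^2/320$ edges of $G$. Then $T[I]$ is $(1/320)$-far from being transitive, and so has $\Omega(\mu^3)$ directed triangles.
\item Otherwise there are at least $\delta|A|/80$ heavy vertices. Let $I'$ consist of the first $\lfloor\mu/8\rfloor$ vertices of $I$. A heavy vertex $u$ has at least $\mu/20$ out-neighbours in $I'$ and at least $\mu/8$ in-neighbours in $I\setminus I'$. Of the at least $\mu^2/160$ resulting pairs, fewer than $\mu^2/320$ are edges of $G$. The others form directed triangles with $u$.
\end{itemize}
So an $\Omega(\delta)$ proportion of the triples in one of $A\times B\times I$, $I\times I\times I$ or $A\times I\times I$ form directed triangles. The sets $A$, $B$ and $I$ have size $\Omega(\delta^3m/\log(2n/m))$, and for large $C_2$ the result follows from Lemma \ref{lem:tri}.
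\end{proof}

We record the consequences of sparsity which we will use.

\begin{lem}\label{lem:conseq}
Let $G$ be $(\delta,m)$-sparse, where $1/m\leq\delta\leq 1/4$, and let $Z\subset V(T)$.
\begin{enumerate}
\item If a random vertex $y$ takes each value with probability at most $1/m$, then fewer than $m$ vertices are adjacent to $y$ with probability greater than $\delta$. In particular, if $|Z|\geq m$ then fewer than $m$ vertices have more than $\delta|Z|$ neighbours in $Z$.
\item If $(1-2\delta)^a|Z|\geq 2m$ then $Z$ contains at least $\big((1-2\delta)^a|Z|/2a\big)^a$ independent sets of size $a$.
\item If $|Z|\leq x$ and $\delta^jx\geq m$ then $Z$ contains at most $2^j\delta^{\binom j2}x^j$ cliques of size $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 holds because the distribution of $y$ is a convex combination of uniform distributions on $m$-sets.

For part 2, choose vertices one at a time. If the set $Z'$ of available vertices has size at least $2m$, then at least half of its vertices have at most $\delta|Z'|$ neighbours in $Z'$. Removing such a vertex and its neighbours leaves at least $(1-2\delta)|Z'|$ vertices. This gives at least $((1-2\delta)^a|Z|/2)^a$ sequences, and we divide by $a!\leq a^a$.

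Part 3 is clear for $j=1$. In general, fewer than $m$ vertices of $Z$ have more than $\delta x$ neighbours in $Z$. By induction the number of cliques is at most
\[
2^{j-1}\delta^{\binom{j-1}2}\big(x(\delta x)^{j-1}+mx^{j-1}\big)\leq 2^j\delta^{\binom j2}x^j.\qedhere
\]
\end{proof}

\section{Finding crossing pairs in $T$}

A \emph{pair} is a bipartite subgraph $H$ of $G$ with two specified classes, one of which (the \emph{left} class) entirely precedes the other (the \emph{right} class). If the classes are $X$ and $Y$, in either order, we call $H$ a \emph{$(q;x,y)$-pair on $(X,Y)$} when
\[
|X|\leq x,\qquad |Y|\leq y,\qquad e(H)\geq qxy.
\]
When $x=y$ we speak of a \emph{$(q,x)$-pair}. We write $H\prec H'$ if the classes $X,Y$ of $H$ and $X',Y'$ of $H'$ appear in the order $X,X',Y,Y'$. This relation is not transitive.

The next lemma takes the place of the density increment in \cite{Long}. It loses almost nothing in the density, and uses a familiar extremal choice in the spirit of Erd\H{o}s and Simonovits \cite{ESim}.

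\begin{lem}\label{lem:cross}
For $0<\eta\leq1/100$ there is $c_\eta>0$ such that the following holds. Suppose that $T$ is $\epsilon$-far from being transitive and $\epsilon^{10/9}n\geq1/c_\eta$. Then there are $p\in[\epsilon,1]$, an integer $N\leq n$ and $(p,N)$-pairs $H_1\prec H_2\prec H_3\prec H_4$ such that
\begin{equation}\label{eq:scale}
p^sN\geq c_\eta\big((1-3\eta)2\epsilon\big)^sn\qquad\mbox{for all real }s\geq 10/9.
\end{equation}
\end{lem}

\begin{proof}
Fix $h$ with $7h(4/h)^{1.1}<\eta$ and put $c_\eta=\eta/h$. Choose a non-empty set $U$ maximising $e(G[U])/|U|^{1.1}$. Write $E=e(G[U])$ and $u=|U|=\nu n$. Comparison with $V(T)$ gives $E\geq\epsilon\nu^{-0.9}u^2$. So $\nu\geq\epsilon^{10/9}$ and $u\geq h/\eta$. Put
\[
N=\lceil u/h\rceil\leq(1+\eta)u/h,\qquad p=(1-3\eta)2E/u^2.
\]
Then $p\geq(1-3\eta)2\epsilon\nu^{-0.9}$, which gives $p\geq\epsilon$ and \eqref{eq:scale}.

Cut $U$ into $h$ consecutive groups of size at most $N$. Let $F_0$ be the graph on $[h]$ in which two groups are joined if $G$ has at least $pN^2$ edges between them. The non-edges of $F_0$ account for at most $h^2pN^2/2\leq(1-\eta)E$ edges of $G[U]$. By the choice of $U$, any two groups together span at most $(4/h)^{1.1}E$ edges. If $e(F_0)\leq 6h$, then the edges of $F_0$ and the $h$ groups themselves would account for fewer than $\eta E$ edges, which is impossible. Hence $e(F_0)>6h$.

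Let $F_{t+1}$ consist of those edges $ij$ of $F_t$ for which $F_t$ has an edge $i'j'$ with $i<i'<j<j'$. No two edges of $F_t\setminus F_{t+1}$ cross, so they form an outerplanar graph and number at most $2h$. Thus $F_3$ has an edge, and this edge begins the required chain.
\end{proof}

We now explain how crossing pairs give copies of $D_k$. Given $\eta$, $\delta\leq\eta/8$ and $N$, define
\begin{equation}\label{eq:param}
g=\lfloor8\delta k/\eta\rfloor,\qquad \ell=k+g,\qquad M=\sum_{i=0}^g\binom{4k}i,\qquad N'=\lfloor\eta N/M\rfloor.
\end{equation}
Let $H$ be a pair with classes $X$ and $Y$. An \emph{$a$-biclique based in $X$} consists of sets $S\subset X$ and $U\subset N_H(S)$ with $|S|=a$ and $|U|=\ell$, both transitive in $T$. Write $L_a(H)$ and $R_a(H)$ for the numbers of $a$-bicliques based in the left and right class respectively.

A vertex $v$ is \emph{typical for $H$} if at most $2\delta e(H)$ edges of $H$ have an end adjacent to $v$. Suppose that $G$ is $(\delta,m)$-sparse, with $\delta m\geq 1$, and that $H$ is a $(q,N)$-pair with $qN\geq m$. Applying part 1 of Lemma \ref{lem:conseq} to a random end of a random edge of $H$ shows that
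\begin{equation}\label{eq:typical}
\mbox{fewer than $m$ vertices are not typical for $H$.}
\end{equation}
The pigeonhole argument in the next proof is the one used by Erd\H{o}s and Stone \cite{ESt}.

\begin{lem}\label{lem:glue}
Let $H'$ be a $(q,N)$-pair with $q>0$. Let $H$ be a pair whose classes have size at most $N$ and whose vertices are all typical for $H'$. Suppose that $N'\geq1$ and $1\leq a<\ell$. If $H\prec H'$, then there is a $((1-3\eta)q,N')$-pair $H''\subset H'$ such that $T$ has at least
\[
(4N)^{-3g}L_a(H)R_{\ell-a}(H'')
\]
copies of $D_k$. If $H'\prec H$, the same holds with $L$ and $R$ exchanged.
\end{lem}

\begin{proof}
The two cases are symmetric, so let $H\prec H'$. We claim that for every $W\subset V(H)$ with $|W|\leq4k$ there is a $((1-3\eta)q,N')$-pair $H_W\subset H'$ in which at most $g$ vertices of $W$ have neighbours.

On average, the ends of an edge of $H'$ have at most $8\delta k$ neighbours in $W$ between them. By Markov's inequality this number is at most $g$ for at least $(1-\eta)qN^2$ edges. Keep only these edges and their ends. Partition each class by neighbourhood in $W$, into at most $M$ parts, and cut the parts into pieces of size at most $N'$. Each class has at most $N/N'+M\leq(1+\eta)N/N'$ pieces. So some two pieces are joined by at least $(1-\eta)(1+\eta)^{-2}qN'^2\geq(1-3\eta)qN'^2$ kept edges, which proves the claim.

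Let $H''$ minimise $R_{\ell-a}$ among all $((1-3\eta)q,N')$-pairs in $H'$. Take a biclique $(S,U)$ counted by $L_a(H)$, put $W=S\cup U$, and take a biclique $(S',U')$ counted by $R_{\ell-a}(H_W)$. There are at least $L_a(H)R_{\ell-a}(H'')$ such choices. The four sets appear in the order $S,U',U,S'$, and we have $U\to S$ and $S'\to U'$.

Delete $g$ vertices from each of $S\cup S'$, $U'$ and $U$, including all vertices of $W$ with a neighbour in $H_W$. Every remaining edge between $W$ and $S'\cup U'$ points forwards. The three remaining sets, taken as $V_1$, $V_2$ and $V_3$, therefore form a copy of $D_k$. Finally, the four sets are determined by their union, so each copy arises at most $(4N)^{3g}$ times.
\end{proof}

\section{Finding many bicliques in a pair}

The following lemma is a counting form of dependent random choice.

\begin{lem}\label{lem:drc}
Let $G$ be $(\delta,m)$-sparse, where $1/m\leq\delta\leq1/4$, and let $H$ be a $(q;x,y)$-pair on $(X,Y)$. Let $a\geq1$ and $1\leq t\leq\ell$ be integers with $(1-2\delta)^aq^tx\geq4m$. Put
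\[
\omega=\Big(\frac{(1-2\delta)^a}{4a}\Big)^{1/t},\qquad \Delta=(\omega q)^ay,
\]
and let $\mathcal S$ be the family of independent $a$-sets $S\subset X$ with $|N_H(S)|\geq\Delta/2$. Then:
\begin{enumerate}
\item $\sum_{S\in\mathcal S}|N_H(S)|^t\geq x^a\Delta^t/2$.
\item If $\Delta\geq2^{\ell+1}$, there are at least $x^a(\Delta/2^{\ell+1})^\ell$ $a$-bicliques based in $X$.
\end{enumerate}
\end{lem}

\begin{proof}
By convexity,
\[
\sum_{\mathbf y\in Y^t}|N_H(\mathbf y)|=\sum_{v\in X}d_H(v)^t\geq q^txy^t.
\]
The tuples with $|N_H(\mathbf y)|\geq q^tx/2$ contribute at least half of this. By convexity again, the sum of $|N_H(\mathbf y)|^a$ over these tuples is at least $y^t(q^tx/2)^a$. Apply part 2 of Lemma \ref{lem:conseq} to each such $N_H(\mathbf y)$. Summing over all independent $a$-sets $S\subset X$, we obtain
\[
\sum_S|N_H(S)|^t\geq\Big(\frac{(1-2\delta)^a}{2a}\Big)^ay^t\Big(\frac{q^tx}2\Big)^a=x^a\Delta^t.
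\]
The sets outside $\mathcal S$ contribute at most $x^a(\Delta/2)^t$, and part 1 follows.

By the Erd\H{o}s--Moser theorem, a set $Z$ with $|Z|\geq2^\ell$ contains at least $\binom{|Z|}\ell/\binom{2^\ell}\ell\geq(|Z|/2^\ell)^\ell$ transitive $\ell$-sets. Part 1 gives $\sum_{S\in\mathcal S}|N_H(S)|^\ell\geq x^a(\Delta/2)^\ell$, and part 2 follows.
\end{proof}

Part 2 requires $\Delta\geq2^{\ell+1}$, which Theorem \ref{thm:main} does not provide. To get around this we now fix the parameters for that theorem.

\medskip

\noindent\textbf{Setting.} Fix $0<\xi<1$ and put $\eta=\xi/100$. We take $k$ and $1/\epsilon$ sufficiently large in terms of $\xi$, and $o(1)$ denotes a quantity which tends to $0$ as $\min(k,1/\epsilon)\to\infty$. Let $T$ satisfy the hypotheses of Theorem \ref{thm:main}, put
\[
\delta=\epsilon^{1/(100C_2)},\qquad m=\lceil\epsilon^{k/10}n\rceil,
\]
and assume that $G$ is $(\delta,m)$-sparse. Note that $\delta m\geq1$. Take $p$, $N$ and $H_1,\ldots,H_4$ from Lemma \ref{lem:cross}, and $g$, $\ell$, $M$ and $N'$ from \eqref{eq:param}. Finally, put
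\[
j=\lceil\eta^2k\rceil,\qquad a_1=\lceil\ell/2\rceil,\qquad a_2=\lfloor\ell/2\rfloor,\qquad b=a_1+\Big\lceil\frac{k}{\sqrt{\log(1/\epsilon)}}\Big\rceil.
\]

By \eqref{eq:scale} we have $N\geq c_\eta\epsilon^2n\geq m$, so sparsity applied to $H_1$ gives $\epsilon\leq p\leq\delta$. Since $\delta\log(1/\epsilon)=o(1)$,
\begin{equation}\label{eq:small}
g=o(k),\qquad p^g=e^{-o(k)},\qquad N'=e^{-o(k)}N,\qquad b-a_1=o(k).
\end{equation}
As $a_1\leq r+g$, applying \eqref{eq:scale} with $s=r$ gives
\begin{equation}\label{eq:room}
p^{a_1}N'\geq e^{-o(k)}\big((1-3\eta)(1+\xi)\big)^r\geq e^{\xi k/4}.
\end{equation}
We also have
\begin{equation}\label{eq:large}
\epsilon^{2j}N'\geq\epsilon^{-k/20}m.
\end{equation}
We will use Lemma \ref{lem:drc} only with $t=j$, $a\leq k$, $q\geq\epsilon^2$ and $x\geq N'/2^{j+1}$. Its size condition then follows from \eqref{eq:large}, and $\omega=1-o(1)$.

For a pair $H$ it is convenient to normalise the biclique counts by writing
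\[
\lambda_a(H)=\frac{L_a(H)}{p^{a\ell}N^{a+\ell}},\qquad \rho_a(H)=\frac{R_a(H)}{p^{a\ell}N^{a+\ell}}.
\]
Call $H$ \emph{good} if it is a $((1-10\eta)p,N')$-pair.

Bicliques with a slightly smaller base are easy to find. Let $H$ be good and apply Lemma \ref{lem:drc} with $a=\ell-b$. By \eqref{eq:room} and $p\leq\delta$,
\[
\Delta\geq2^{-k}p^{\ell-b}N'\geq2^{-k}\delta^{-(b-a_1)}\geq2^{\ell+1}.
\]
So part 2 of that lemma shows that every good pair satisfies
\begin{equation}\label{eq:easy}
\lambda_{\ell-b}(H)\geq e^{-2k^2}\qquad\mbox{and}\qquad\rho_{\ell-b}(H)\geq e^{-2k^2}.
\end{equation}

The next lemma is the heart of the proof. Put $\beta=\eta^4/(900C_2)$.

\begin{lem}\label{lem:key}
In the setting above, let $H$ be a good pair and let $a\in\{a_1,a_2\}$. Then one of the following holds:
\begin{enumerate}
\item $\lambda_a(H)\geq e^{-13\eta k^2}$;
\item $\rho_b(H)\geq\epsilon^{-\beta k^2}$.
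\end{enumerate}
The same is true with $\lambda$ and $\rho$ exchanged.
\end{lem}

\begin{proof}
Write $q=(1-10\eta)p$ and $x=N'$, and let $X$ and $Y$ be the classes of $H$. We will find either many $a$-bicliques based in $X$ or many $b$-bicliques based in $Y$. It will not matter which class comes first, so this proves both statements.

We first set aside part of each neighbourhood for later use. For $v\in X$ with $d_H(v)\geq\eta qx$, let $F(v)$ consist of the last $\lceil\eta d_H(v)\rceil$ vertices of $N_H(v)$. Then $|F(v)|\geq\eta^2qx\geq m$. Let $H_0$ consist of the edges $vw$ of $H$ for which $v\in X$ is such a vertex, $w\notin F(v)$, and $w$ has at most $\delta|F(v)|$ neighbours in $F(v)$. By part 1 of Lemma \ref{lem:conseq} and \eqref{eq:large},
\[
e(H_0)\geq(1-\eta)(qx^2-\eta qx^2)-(m+1)x\geq(1-3\eta)qx^2.
\]

Apply Lemma \ref{lem:drc} to $H_0$ with $t=j$. We obtain $\Delta\geq e^{-10\eta k}p^ax$ and a family $\mathcal S$ of independent $a$-subsets of $X$ such that
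\begin{equation}\label{eq:moment}
|N_{H_0}(S)|\geq\Delta/2\ \mbox{ for all }S\in\mathcal S,\qquad \sum_{S\in\mathcal S}|N_{H_0}(S)|^j\geq x^a\Delta^j/2.
\end{equation}
Let $\kappa=\binom{\ell+j}j\leq(3/\eta^2)^j\leq e^{\eta k}$. By \eqref{eq:room}, $\Delta\geq2\kappa$. By the Erd\H{o}s--Szekeres bound \cite{ESz}, any $\kappa$ vertices include an independent $\ell$-set or a $j$-clique. Averaging over $\kappa$-subsets, for each $S\in\mathcal S$ the set $Z=N_{H_0}(S)$ contains at least $\frac12(|Z|/\kappa)^\ell$ independent $\ell$-sets or at least $\frac12(|Z|/\kappa)^j$ cliques of size $j$.

Suppose that the sets $S$ of the first kind contribute at least $x^a\Delta^j/4$ to the sum in \eqref{eq:moment}. Then the number of $a$-bicliques based in $X$ is at least
\[
\frac1{2\kappa^\ell}\Big(\frac\Delta2\Big)^{\ell-j}\frac{x^a\Delta^j}4\geq\frac{x^a}4\Big(\frac\Delta{2\kappa}\Big)^\ell\geq e^{-13\eta k^2}p^{a\ell}N^{a+\ell},
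\]
and we are done.

Otherwise the sets of the second kind contribute at least this much. Counting the pairs $(S,Q)$ where $Q$ is a $j$-clique in $N_{H_0}(S)$ gives
\begin{equation}\label{eq:cliques}
\sum_Q|N_{H_0}(Q)|^a\geq\frac{x^a}8\Big(\frac\Delta\kappa\Big)^j\geq(p/2)^{aj}x^{a+j},
\end{equation}
where $Q$ runs over the $j$-cliques in $Y$. The point is that this sum has very few terms. By part 3 of Lemma \ref{lem:conseq} there are at most $\Gamma x^j$ of them, where $\Gamma=2^j\delta^{\binom j2}$. Put
\[
\Lambda=(2\Gamma)^{-1/a}\geq\delta^{-\eta^4k/3}=\epsilon^{-3\beta k},
\]
and let $\mathcal Q$ be the family of $j$-cliques $Q\subset Y$ with $|N_{H_0}(Q)|\geq\Lambda(p/2)^jx$. The cliques outside $\mathcal Q$ contribute at most $\frac12(p/2)^{aj}x^{a+j}$ to \eqref{eq:cliques}. Therefore
\begin{equation}\label{eq:gain}
\sum_{Q\in\mathcal Q}|N_{H_0}(Q)|^\ell\geq\tfrac12\Lambda^{\ell-a}(p/2)^{j\ell}x^{j+\ell}.
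\end{equation}

It remains to extend these cliques to the bases of $b$-bicliques. The factor $\Lambda$ lets us be wasteful here. Note that every factor $e^{-O(k)}$ is of the form $\epsilon^{o(k)}$, even if the implied constant depends on $\eta$.

Fix $Q\in\mathcal Q$, and put $X_Q=N_{H_0}(Q)$ and $f=\lfloor2\delta j\rfloor=o(k)$. For every $v\in X_Q$, the definition of $H_0$ shows that $F(v)$ lies after $Q$, and that at least half of the vertices of $F(v)$ have at most $f$ neighbours in $Q$. Consider the vertices of $Y$ which lie after $Q$ and have at most $f$ neighbours in $Q$. We have just seen that $H$ has at least $\eta^2qx|X_Q|/2$ edges between them and $X_Q$.

Partition these vertices by neighbourhood in $Q$, and cut the parts into pieces of size at most $y=\lfloor x/2^j\rfloor$. There are at most $2x/y$ pieces. So for some piece $Y_Q$, the edges of $H$ form an $(\eta^2q/4;y,|X_Q|)$-pair on $(Y_Q,X_Q)$. Fix a set $Q'\subset Q$ of size $j-f$ with no neighbours in $Y_Q$. Every edge of $T$ between $Q'$ and $Y_Q$ is directed towards $Y_Q$.

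Apply Lemma \ref{lem:drc} to this pair, with $t=j$ and with $b'=b-j+f$ in place of $a$. By \eqref{eq:small} and \eqref{eq:room}, the resulting value $\Delta'$ of $\Delta$ satisfies
\[
\Delta'\geq\epsilon^{o(k)}p^{b'}|X_Q|\geq\epsilon^{o(k)}\Lambda p^{b+f}x\geq\epsilon^{o(k)}\Lambda\geq2^{\ell+1}.
\]
Hence there are at least $\epsilon^{o(k^2)}p^{b'\ell}x^{b'}|X_Q|^\ell$ $b'$-bicliques based in $Y_Q$. Since $Q'$ is transitive, adding it to the base of any of these gives a $b$-biclique of $H$ based in $Y$.

A given $b$-biclique arises from at most $x^f$ cliques $Q$, because $Q'$ must consist of the first $j-f$ vertices of its base. Summing over $\mathcal Q$ and using \eqref{eq:gain}, the number of $b$-bicliques based in $Y$ is at least
\[
\epsilon^{o(k^2)}\Lambda^{\ell-a}p^{(b'+j)\ell}x^{b'+j+\ell-f}\geq\epsilon^{o(k^2)}\Lambda^{\ell-a}p^{b\ell}N^{b+\ell}.
\]
As $\ell-a=(1/2+o(1))k$ and $\Lambda\geq\epsilon^{-3\beta k}$, this is at least $\epsilon^{-\beta k^2}p^{b\ell}N^{b+\ell}$.
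\end{proof}

\section{Finding many copies of $D_k$ in $T$}

We are ready to prove the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eta$, $\delta$ and $m$ as in the setting of the previous section. If $G$ is not $(\delta,m)$-sparse, then Lemma \ref{lem:sparse} applies with $z\geq\epsilon^{k/5}n\geq1$. It gives at least $\epsilon^{3k^2/5}n^{3k}\geq(2\epsilon)^{k^2}n^{3k}$ copies of $D_k$. We may therefore assume that we are in that setting.

Obtain $H_3^*$ from $H_3$ by deleting the vertices which are not typical for $H_4$. Then obtain $H_2^*$ from $H_2$ by deleting the vertices which are not typical for $H_1$ or not typical for $H_3^*$. By \eqref{eq:typical} and \eqref{eq:large}, both $H_2^*$ and $H_3^*$ are $((1-\eta)p,N)$-pairs.

We apply Lemma \ref{lem:glue} in one of three ways. In each case the pair $H''$ which it supplies is good. By \eqref{eq:small}, the number of copies of $D_k$ obtained is at least
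\[
(4N)^{-3g}p^{\ell^2}N^{3\ell}\,\Pi=e^{-o(k^2)}p^{k^2}N^{3k}\,\Pi,
\]
where $\Pi$ is the product of the two normalised biclique counts.
\begin{itemize}
\item If $\rho_b(H_2^*)\geq\epsilon^{-\beta k^2}$, take $H=H_2^*$ and $H'=H_1$. By \eqref{eq:easy}, $\Pi=\rho_b(H_2^*)\lambda_{\ell-b}(H'')\geq1$.
\item If $\lambda_b(H_3^*)\geq\epsilon^{-\beta k^2}$, take $H=H_3^*$ and $H'=H_4$. In the same way, $\Pi=\lambda_b(H_3^*)\rho_{\ell-b}(H'')\geq1$.
\item Otherwise, take $H=H_2^*$ and $H'=H_3^*$. The pair $H_2^*$ contains a good pair, found by keeping the $N'$ vertices of largest degree in each class in turn. Lemma \ref{lem:key} therefore gives $\lambda_{a_1}(H_2^*)\geq e^{-13\eta k^2}$. As $\lambda_b(H'')\leq\lambda_b(H_3^*)$, it also gives $\rho_{a_2}(H'')\geq e^{-13\eta k^2}$. Hence $\Pi\geq e^{-26\eta k^2}$.
\end{itemize}
Using \eqref{eq:scale} with $s=k/3$, in all cases the number of copies is at least
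\[
e^{-27\eta k^2}\big(p^{k/3}N\big)^{3k}\geq\big(2e^{-31\eta}\epsilon\big)^{k^2}n^{3k}\geq\big((2-\xi)\epsilon\big)^{k^2}n^{3k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take $k_0$ and $\epsilon_0$ from Theorem \ref{thm:main} with $\xi=1/2$. Choose $\epsilon_1\leq\epsilon_0$ sufficiently small, and then $C$ sufficiently large. If $\epsilon\geq\epsilon_1$ then $T$ has at least $c\epsilon_1^2n^3$ directed triangles, and Lemma \ref{lem:tri} with $Z_1=Z_2=Z_3=V(T)$ gives the result. If $\epsilon<\epsilon_1$ and $k\geq k_0$, then Theorem \ref{thm:main} applies.

So let $\epsilon<\epsilon_1$ and $4\leq k<k_0$. Below, constants implied by $\Omega$ depend only on $k_0$. Put $\eta=1/100$, $\delta=\eta/10k$ and $m=\lceil\epsilon^{5/4}n\rceil$. As $n\geq\epsilon^{-2}$, we have $\delta m\geq1$. If $G$ is not $(\delta,m)$-sparse, then Lemma \ref{lem:sparse} applies with $z\geq\epsilon^{4/3}n\geq1$ and gives at least $\epsilon^{4k}n^{3k}\geq\epsilon^{k^2}n^{3k}$ copies.

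Otherwise take $(p,N)$-pairs $H_1\prec H_2$ from Lemma \ref{lem:cross}. In \eqref{eq:param} we now have $g=0$, $\ell=k$ and $N'=\lfloor N/100\rfloor$. By \eqref{eq:scale},
\[
pN/m\geq p^{10/9}N/m=\Omega(\epsilon^{10/9-5/4})\qquad\mbox{and}\qquad p^rN=\Omega(C^r),
\]
so both quantities are as large as we wish. Lemma \ref{lem:drc} with $t=1$ now shows that, for $1\leq a\leq r$, every $(p/2,N)$-pair and every $(p/2,N')$-pair has $\Omega(p^{ak}N^{a+k})$ $a$-bicliques based in each class.

Delete from $H_1$ the vertices which are not typical for $H_2$. By \eqref{eq:typical} this leaves a $(p/2,N)$-pair. Lemma \ref{lem:glue} with $a=r$ then gives $\Omega(p^{k^2}N^{3k})$ copies of $D_k$. Since $k/3\geq10/9$, by \eqref{eq:scale} this is $\Omega(\epsilon^{k^2}n^{3k})$, as required.
\end{proof}

\section{Finding tournaments with few copies of $D_k$}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
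For part 1, direct each pair of $[n]$ backwards independently with probability $p=(2+\xi)\epsilon\leq1/2$. In any fixed ordering, each pair points backwards with probability at least $p$. By Chernoff's inequality, that ordering has fewer than $\epsilon n^2$ backwards edges with probability at most $\exp(-\Omega(\xi^2\epsilon n^2))$. Since $\epsilon n\geq n^{1/3}$, a union bound over the $n!$ orderings shows that the tournament is $\epsilon$-far from being transitive with probability at least $3/4$.

A Latin square gives $k^2$ edge-disjoint directed triangles in $D_k$, so every ordering of $D_k$ has at least $k^2$ backwards edges. An injection from $V(D_k)$ to $[n]$ is therefore an embedding with probability at most $p^{k^2}$. Each copy gives three embeddings, so the expected number of copies is at most $p^{k^2}n^{3k}/3$. Markov's inequality completes the proof of part 1.

For part 2, let $J$ be a $K_{r,r}$-free graph with $n$ vertices and at least $(1+\xi)\epsilon n^2$ edges. Put $\gamma=\xi/100$ and $h=\lceil2r/\gamma\rceil$. If $h$ vertices had degree greater than $\gamma n$, then counting common neighbours of their $r$-subsets would give $n\binom{\gamma h}r\leq(r-1)\binom hr$. This implies $n\leq r(2/\gamma)^r$, which is false. So by deleting at most $hn\leq\gamma\epsilon n^2$ edges we may assume that $J$ has maximum degree at most $\gamma n$.

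In a random ordering of $V(J)$, the ends of a given edge have at least $4\gamma n$ vertices between them with probability at least $1-9\gamma$. Call such an edge \emph{long}. Fix an ordering with at least $(1-9\gamma)(1+\xi-\gamma)\epsilon n^2\geq\epsilon n^2$ long edges, and let $T'$ be the tournament whose backwards edges in this ordering are exactly the edges of $J$.

For each long edge, at least $2\gamma n$ vertices lie between its ends and are joined in $J$ to neither. Spread a total weight of $1$ evenly over the directed triangles which these vertices form with the edge. A backwards edge then lies in triangles of total weight at most $1$. So does a forwards edge, since it lies in at most $2\gamma n$ weighted triangles, each of weight at most $1/(2\gamma n)$. In every ordering of $T'$ each directed triangle contains a backwards edge, so there are at least $\epsilon n^2$ backwards edges. Thus $T'$ is $\epsilon$-far from being transitive.

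Finally, suppose that $V_1,V_2,V_3$ form a copy of $D_k$ in $T'$, and let $u_i$ be the $r$th vertex of $V_i$ in our ordering. For some $i$ modulo $3$, the vertex $u_{i+1}$ precedes $u_i$. The first $r$ vertices of $V_{i+1}$ then precede the last $k-r+1\geq r$ vertices of $V_i$, and all edges between these two sets point backwards. This gives a copy of $K_{r,r}$ in $J$, a contradiction. Hence $n_0(k,\epsilon)>n$.
\end{proof}

\end{document}
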